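# $A_n$ AGT correspondence at arbitrary twist: Selberg integrals of Bethe polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** The direct proof of the AGT correspondence expands a Dotsenko–Fateev integral in a basis whose Selberg averages factorize. For $A_n$ this has been done with Schur polynomials at $\beta=1$ and, recently, with generalized Jack polynomials at generic $\beta$. These bases belong to the point $z=0$ of a family, the eigenbases of the quantum intermediate long wave Hamiltonian with twist $z$. We show that the factorization extends along this family. We first evaluate the $A_n$ Selberg average of an off-shell Bethe polynomial, which has as many free parameters as its degree. On shell, after a universal shift of the power sums, the average is a product over the Bethe roots. Hence, for every $n$ and generic $\beta$ and $z$, the four-point block times an explicit $U(1)$ factor equals, term by term, a sum over solutions of the Bethe equations. The Nekrasov sum is the limit $z\to0$.

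## 1 Introduction

The AGT correspondence [1, 2] equates instanton partition functions [3] with conformal blocks. Its basic $A_n$ instance relates the $U(N)$ theory with $2N$ flavors, $N=n+1$, to the four-point $W_N$ block with two semi-degenerate fields. The $\Omega$ background enters through $\beta=-\epsilon_1/\epsilon_2$.

Existing proofs are of two kinds. The first studies the action of the $W$ algebra on a distinguished basis, or on the cohomology of instanton moduli spaces [4–8].

The second is the direct proof, which reduces the Dotsenko–Fateev integral to Selberg averages. Mironov, Morozov and Shakirov carried it out for $A_1$ at $\beta=1$ [9]. Zhang and Matsuo proposed the averages needed for $A_n$ [10], Albion, Rains and Warnaar evaluated them [11], and Yuan, Hu, Huang and Zhang completed the $A_n$ proof at $\beta=1$ [12]. For other $\beta$, factorized averages of generalized Jack polynomials were conjectured in [13, 14]. They were proved this year, for $A_1$ in [15] and for all $A_n$ in [16, 17].

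Generalized Jack polynomials diagonalize the $z=0$ member of the quantum intermediate long wave (ILW) Hamiltonians $H(z)$ [7, 18]. For $z\neq0$, Young diagrams are replaced by solutions of Bethe equations. Every factorization theorem quoted above concerns $z=0$. In this paper we remove that restriction, with three results.

- Theorem 2 evaluates the Selberg average of a Bethe polynomial with arbitrary arguments $x_1,\dots,x_k$. The formula of [16, 17] is its limit at the contents of a tuple of Young diagrams.
- Theorem 3 gives a product formula for the shifted average of an eigenfunction of $H(z)$.
- Theorem 1 is the resulting term-by-term AGT relation at twist $z$. It reduces to the relation of [16, 17] as $z\to0$, and then to that of [12] at $\beta=1$.

The $z=0$ theorem of [16] is an input to our proof, and several other ingredients come from earlier work. The Bethe equations are due to Nekrasov and Okounkov and to Litvinov [18]. The shuffle bimodule, its twisted commutators and the filtration used in Lemma 3 are adapted from Feigin, Jimbo, Miwa and Mukhin [19]. Off-shell vectors and the Bethe ansatz were developed in [20] and, in the conformal case, in [21]. The commutative algebra of Lemma 1 is a rational version of that in [22], and our norm computation is an elementary form of the asymptotic method of [23]. We prove the eigenvector property, the count of solutions and the Gaudin norm because we need them in our normalization, and we do not claim them as the new part.

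The closest precedent that we know for the shift in Theorem 3 is the formula of Ayers and Smirnov [24] for a capped vertex of the Hilbert scheme. It concerns $N=1$, where there is no Selberg integral.

Section 2 describes both sides of the correspondence and states the main theorem. Section 3 introduces the Selberg integral and states the two new evaluations. Section 4 contains the proofs, and section 5 the conclusion. Conventions and the proofs of the lemmas are in the appendices.

## 2 Roadmap for the direct proof at arbitrary twist

Let $a_1,\dots,a_N$ be the Coulomb parameters and $\mu^\pm_1,\dots,\mu^\pm_N$ the masses. Put
$$
\epsilon=1-\beta,\qquad \zeta(w)=\frac{(w+1)(w-\beta)}{w(w+\epsilon)},\qquad v_\pm=\sum_{c=1}^N(\mu_c^\pm-a_c),
$$
$$
A(w)=\prod_{c=1}^N(w-a_c),\qquad A_+(w)=A(w+\epsilon),\qquad M_\pm(w)=\prod_{c=1}^N(w-\mu_c^\pm).
$$
We assume $\beta\ne0,1$. "Generic" means outside a countable union of hypersurfaces.

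For a tuple $Y=(Y^1,\dots,Y^N)$ of Young diagrams, the box $b=(i,j)\in Y^c$ has content $\chi_b=a_c+j-1-\beta(i-1)$. Let $d_N(k)$ be the number of tuples with $k$ boxes. The instanton partition function is
$$
Z_{\rm inst}(q)=\sum_Y q^{|Y|}\frac{\prod_{b\in Y}M_+(\chi_b)M_-(\chi_b)}{\mathcal G_Y},\qquad
\mathcal G_Y=(-1)^{N|Y|}\prod_{c,d=1}^N\mathsf N_{Y^c,Y^d}(a_c-a_d),\tag{2.1}
$$
with $\mathsf N$ defined in appendix A.

On the CFT side, the normalized Dotsenko–Fateev integral is a double Selberg average,
$$
Z_{\rm DF}(q)=\big\langle\big\langle\,\mathcal K(q)\,\big\rangle_+\big\rangle_-,\qquad
\mathcal K(q)=\exp\Big(\beta\sum_{m\ge1}\frac{q^m}{m}\sum_{c=1}^Np^c_m\tilde p^c_m\Big).\tag{2.2}
$$
The averages are defined in section 3. The normalized $W_N$ block is $(1-q)^{v_+v_-/(N\beta)}Z_{\rm DF}(q)$ [16, section 4.3].

The Bethe equations for $x=(x_1,\dots,x_k)$ at twist $z\neq0$ are
$$
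\Phi_i(x):=\frac{A(x_i)}{A_+(x_i)}\prod_{j\ne i}\frac{\zeta(x_j-x_i)}{\zeta(x_i-x_j)}=z,\qquad i=1,\dots,k.\tag{2.3}
$$
Solutions are counted up to permutation. A solution is *admissible* if $A(x_i)A_+(x_i)\ne0$ and $x_i-x_j\notin\{0,\pm1,\pm\beta,\pm\epsilon\}$ for $i\ne j$. It is *regular* if, in addition,
$$
\mathcal G(x)=\Big(\frac\beta\epsilon\Big)^k\prod_iA(x_i)A_+(x_i)\prod_{i\ne j}\zeta(x_i-x_j)\;\det\Big(\frac{\partial\log\Phi_i}{\partial x_j}\Big)\tag{2.4}
$$
is nonzero. Finally, define
$$
s_m=\frac{\epsilon}{\beta}\frac{z^m}{1-z^m},\qquad
\mathcal U(q,z)=\exp\sum_{m\ge1}\frac{q^m}{m}\Big(N\beta s_m^2-(v_++v_-)s_m\Big).\tag{2.5}
$$
For $|z|<1$ this is the product $\prod_{l\ge1}(1-qz^l)^{\frac\epsilon\beta\left(v_++v_--N\epsilon(l-1)\right)}$.

**Theorem 1.** *Let $N\geq2$, $z\neq0$, and $z^m\ne1$ for $1\le m\le k$.*

*(a) The equations (2.3) have at most $d_N(k)$ regular solutions, and exactly $d_N(k)$ for generic $(\beta,a,z)$.*

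*(b) Whenever there are $d_N(k)$ regular solutions, the rational function on the left below is regular, and*
$$
[q^k]\ \mathcal U(q,z)\,Z_{\rm DF}(q)=\sum_{x\ {\rm regular}}\frac{\prod_{i=1}^kM_+(x_i)M_-(x_i)}{\mathcal G(x)}.\tag{2.6}
$$

*(c) For generic $(\beta,a)$ and small $z$, the regular solutions are labelled by the tuples with $k$ boxes. As $z\to0$, each term of (2.6) tends to the corresponding term of (2.1).*

The identity holds term by term in the same sense as in [9, 12, 16]. Each numerator is a product of two Selberg averages of eigenfunctions, and $\mathcal G(x)$ is their scalar product.

Part (b) allows resonant parameters. For example, take $k=1$ and $a_1=\dots=a_N$. There are $N$ regular solutions for every $z\ne0,1$, so (2.6) is a sum of finite terms. The one-instanton terms of (2.1) all have poles at this point.

## 3 Selberg integral

Take $K_r$ variables $t^{(r)}$ for $1\le r\le n$, with $K_1\le\dots\le K_n$. The $A_n$ Selberg average is the normalized integral, over the chain of [25], with weight
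$$
\prod_{r=1}^n\Big(|\Delta(t^{(r)})|^{2\beta}\prod_i(t_i^{(r)})^{u_r}\Big)\prod_i(1-t_i^{(n)})^v\prod_{r=1}^{n-1}|\Delta(t^{(r)},t^{(r+1)})|^{-\beta}.
$$
We insert polynomials in the variables $p^c_m=p_m(t^{(c)})-p_m(t^{(c-1)})$, where $1\le c\le N$ and $p_m$ is the power sum. At the two ends we set $p_m(t^{(0)})=K_0=0$ and $p_m(t^{(N)})=K_N=-v/\beta$. The parameters are identified by
$$
a_c-\mu_c=\beta(K_c-K_{c-1}),\qquad \mu_r-\mu_{r+1}=u_r+\epsilon .
$$
The average continues to a rational function of $(\beta,a,\mu)$, denoted by $\langle\cdot\rangle$. We write $M(w)=\prod_c(w-\mu_c)$ and
$$
\pi_m=\sum_cp_m^c,\qquad \hat\partial_m=\sum_c\frac{\partial}{\partial p^c_m}.
$$
Inside the average, $\pi_m$ is the constant $-v/\beta$.

A superscript $\vee$ means that the order of the colors $c$ is reversed, simultaneously in $p$, $a$ and $Y$. In (2.2), $\langle\cdot\rangle_+$ acts on $p$ with masses $\mu^+$, while $\langle\cdot\rangle_-$ is the color-reversed average acting on $\tilde p$ with masses $\mu^-$.

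Let $J_Y$ be the generalized Jack polynomials, normalized as in appendix A. We use the following result.

**Theorem** ([16], Corollary 3.1, Lemma 4.1 and Proposition 7.1). *For generic $(\beta,a)$,*
$$
\langle J_Y\rangle=\prod_{b\in Y}M(\chi_b),\qquad 
\mathcal K(q)=\sum_Yq^{|Y|}\frac{J_Y(p)J^\vee_Y(\tilde p)}{\mathcal G_Y}.\tag{3.1}
$$

To deform $J_Y$ we use the shuffle product. For symmetric rational functions $F$ and $F'$ in $m$ and $l$ variables, it is
$$
(F*F')(x_1,\dots,x_{m+l})=\sum_{|I|=m}F(x_I)F'(x_J)\prod_{i\in I,\,j\in J}\zeta(x_i-x_j).
$$
Here and below $J$ is the complement of $I$.

Let $S=\bigoplus_k S_k$ be the algebra generated by polynomials in one variable, graded by the number of variables. For a polynomial $R$, write $F[R]=F\prod_iR(x_i)$. The map $F\mapsto F[R]$ is an algebra endomorphism of $S$. Let $\mathbf 1_k$ be the constant function $1$ of $k$ variables, and let $\xi\in S_1$ be the function $x_1$.

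**Lemma 1.** *The elements $\mathbf 1_k$ lie in $S$ and commute. Define $h_m\in S_m$ by*
$$
E:=\sum_{k\ge0}\mathbf 1_k=\exp\sum_{m\ge1}\frac{h_m}{m}.
$$
*Then $[\xi,h_m]=\epsilon m\,h_{m+1}$.*

Exponentials and inverses in $S$ are taken with respect to $*$, degree by degree. Put
$$
G(p)=\exp\Big(\frac\beta\epsilon\sum_{m\ge1}\frac{p_mh_m}{m}\Big),\qquad A_c(w)=\prod_{d\le c}(w-a_d)\prod_{d>c}(w-a_d+\epsilon),
$$
so that $A_0=A_+$ and $A_N=A$. Define
$$
B=G(p^1)[A_0]*G(p^2-p^1)[A_1]*\dots*G(p^N-p^{N-1})[A_{N-1}]*G(-p^N)[A_N].\tag{3.2}
$$
Its component $B(x;p)$ in $k$ variables is the *Bethe polynomial*. It is homogeneous of degree $k$ in $p$, where $\deg p^c_m=m$.

**Theorem 2.** *For generic $(\beta,a)$, as rational functions of $x_1,\dots,x_k$,*
$$
\langle B(x;p)\rangle=\big(E[M]*E[A]^{-1}\big)(x).\tag{3.3}
$$

The ILW Hamiltonian is
$$
H(z)=H+\epsilon\sum_{m\ge1}\frac{m^2z^m}{1-z^m}\,\pi_m\hat\partial_m,
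$$
where $H$ is the Hamiltonian (A.3) of the $J_Y$. We write $p+s$ for the shift $p^c_m\mapsto p^c_m+s_m$ of every color.

**Theorem 3.** *Let $(\beta,a)$ be generic, $z^m\ne1$ for $1\le m\le k$, and let $x$ be an admissible solution of (2.3). Then $B(x;p)$ is an eigenfunction of $H(z)$ with eigenvalue $\sum_i x_i$, and*
$$
\langle B(x;p+s)\rangle=\prod_{i=1}^k\prod_{c=1}^N(x_i-\mu_c).\tag{3.4}
$$

For instance, when $k=1$ the average (3.3) is $M(x)-A(x)$. The shift adds $\frac z{1-z}(A_+(x)-A(x))$, which equals $A(x)$ on shell.

## 4 Proof for $A_n$ at arbitrary twist

In the following lemmas $(\beta,a)$ is generic and $N\ge1$. They are proved in appendix B.

**Lemma 2.** *For each $Y$ with $k$ boxes, (2.3) has a solution $x^Y(z)$ that is holomorphic near $z=0$, regular for small $z\ne0$, and equal to $(\chi_b)_{b\in Y}$ at $z=0$. It satisfies $\mathcal G(x^Y(z))\to\mathcal G_Y$. For $F\in S_k$ the limit $F_Y=\lim_{z\to0}F(x^Y(z))$ exists, and for $g_i\in S_1$,*
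$$
(g_1*\dots*g_k)_Y=\sum_{(b_1,\dots,b_k)}\prod_ig_i(\chi_{b_i})\prod_{i<j}\zeta(\chi_{b_i}-\chi_{b_j}).\tag{4.1}
$$
*The sum is over the orderings of the boxes of $Y$ in which every set $\{b_i,\dots,b_k\}$ is a tuple of Young diagrams.*

The last box $b_k$ has content $a_c$ for some $c$. Therefore
$$
(F*g[A])_Y=0\quad\text{for } g\in S \text{ of positive degree}.\tag{4.2}
$$

**Lemma 3.** *For $F\in S_k$, the function $f=F\prod_{i\ne j}(x_i-x_j+\epsilon)$ is a polynomial. Let $\mathcal N_k\subset S_k$ be the subspace defined by two conditions:*

1. *$f$ vanishes at $(x_1,x_2)=(a_c-\epsilon,a_c)$ for every $c$;*
2. *$F(x_I+t,x_J)=O(t^{N|I|-1})$ as $t\to\infty$, for every nonempty $I$.*

*Then $\dim\mathcal N_k\le d_N(k)$.*

**Lemma 4.** *The space $\mathcal N_k$ contains the coefficients of $B(x;p)$ as a polynomial in $p$. It also contains the degree $k$ component of $E[M]*E[A]^{-1}$. If $F\in\mathcal N_k$ and $F_Y=0$ for all $Y$, then $F=0$.*

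**Lemma 5.** *We have $B_Y=J_Y$, and*
$$
\Big(\sum_ix_i\Big)B=HB+\beta\sum_{m\ge1}m\,\pi_m\,B*h_m[A].\tag{4.3}
$$

**Lemma 6.** *Let $x(z)$ be a holomorphic family of regular solutions. Fix a value of $z$ with $z^m\neq1$ for $1\le m\le k$. Let $\ell$ be a linear functional on polynomials of degree $k$ such that $\ell\circ H(z)=(\sum_i x_i(z))\,\ell$ at this value. Then*
$$
\ell\Big(\frac{d}{dz}B(x(z))\Big)=\frac12\,\ell\big(B(x(z))\big)\,\frac{d}{dz}\log\mathcal G(x(z)).
$$

**The off-shell average.** Both sides of (3.3) lie in $\mathcal N_k$ by Lemma 4. At $Y$, the left side is $\langle J_Y\rangle=\prod_bM(\chi_b)$, by Lemma 5 and (3.1). By (4.2), the right side is $(E[M])_Y=\prod_bM(\chi_b)$. Lemma 4 now gives Theorem 2.

**The on-shell average.** For a subset $I$, put
$$
L_I=\prod_{i\in I}A_+(x_i)\prod_{i\in I,\,j\in J}\zeta(x_i-x_j),\qquad R_I=\prod_{i\in I}A(x_i)\prod_{i\in I,\,j\in J}\zeta(x_j-x_i).
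$$
Then $R_I/L_I=\prod_{i\in I}\Phi_i$, because pairs inside $I$ cancel. At an admissible solution we therefore have, for $g\in S_m$ and $F\in S_{k-m}$,
$$
(F*g[A])(x)=z^m\,(g[A_+]*F)(x).\tag{4.4}
$$

A shift common to all colors affects only the two outer factors of (3.2). For any sequence $s$,
$$
B(p+s)=G(s)[A_+]*B(p)*G(-s)[A].\tag{4.5}
$$
Differentiating in $s_m$ gives $\hat\partial_mB=\frac{\beta}{m\epsilon}\big(h_m[A_+]*B-B*h_m[A]\big)$. Together with (4.3), this yields for arbitrary $x$
$$
\Big(\sum_ix_i-H(z)\Big)B=\sum_{m\ge1}\frac{\beta m\,\pi_m}{1-z^m}\Big(B*h_m[A]-z^m\,h_m[A_+]*B\Big).\tag{4.6}
$$
On shell the right side vanishes by (4.4), which is the eigenvalue equation.

Now average (4.5), using (3.3). Since $E$ is $G$ evaluated at $p_m=\epsilon/\beta$,
$$
\langle B(p+s)\rangle=G(s)[A_+]*E[M]*G(-s-\epsilon/\beta)[A].
$$
By (4.4), on shell we may move the last factor to the front, where it becomes $G(-s')[A_+]$ with $s'_m=z^m(s_m+\epsilon/\beta)$. The choice (2.5) gives $s'=s$, so this factor cancels $G(s)[A_+]$. What remains is $E[M](x)=\prod_iM(x_i)$. This proves (3.4). It also shows $B(x;p)\ne0$, and Theorem 3 follows.

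**The norm.** Let $(\cdot,\cdot)$ be the bilinear form with $(1,1)=1$ in which $p^c_m$ is adjoint to $\frac m\beta\,\partial/\partial p^c_m$. Its reproducing kernel is $\mathcal K(1)$, so (3.1) says that $(J^\vee_W,J_Y)=\delta_{WY}\mathcal G_Y$. The adjoint of $H(z)$ is $H(z)^\vee$. The equations (2.3) and the function $\mathcal G$ are unchanged by color reversal.

For small $z$, consider
$$
\kappa(z)=\big(B^\vee(x^W(z)),\,B(x^Y(z))\big).
$$
If the eigenvalues $\sum_i x_i^W(z)$ and $\sum_i x_i^Y(z)$ are different functions of $z$, then $\kappa=0$. Otherwise Lemma 6 applies to both arguments and shows that
$$
\kappa(z)\big/\sqrt{\mathcal G(x^W(z))\,\mathcal G(x^Y(z))}
$$
is constant. Lemmas 2 and 5 give its value at $z=0$. In both cases $\kappa=\delta_{WY}\mathcal G(x^Y(z))$. Consequently
$$
[q^k]\,\mathcal K(q)=\sum_{|Y|=k}\frac{B(x^Y(z);p)\,B^\vee(x^Y(z);\tilde p)}{\mathcal G(x^Y(z))}.\tag{4.7}
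$$

Shift both $p$ and $\tilde p$ by $s$ and take the two averages. The shift multiplies $\mathcal K(q)$ by
$$
\exp\Big(\beta\sum_m\frac{q^m}m\big(s_m\pi_m+s_m\tilde\pi_m+Ns_m^2\big)\Big),
$$
which equals $\mathcal U(q,z)$ inside the averages. Each term on the right of (4.7) factorizes by (3.4). This proves (2.6) for small $z$, with the sum taken over the solutions $x^Y(z)$.

**Counting the solutions.** Let $\nu_N(k)$ be the number of regular solutions for generic $(\beta,a,z)$. Regular solutions persist under small changes of the parameters, so their number never exceeds $\nu_N(k)$. Lemma 2 gives $\nu_N(k)\ge d_N(k)$.

First suppose $N\ge2^k$, and take $(\beta,a)$ generic and $z$ small. The $B(x^Y(z))$ form an eigenbasis of $H(z)$. Two of them can share an eigenvalue only if $|Y^c|=|W^c|$ for all $c$, as one sees at $z=0$. Each eigenvalue therefore has multiplicity at most $2^k$.

Suppose that $x$ is a further admissible solution. Then $B(x)$ is a linear combination of at most $2^k$ of the $B(x^Y)$. For each of these $Y$, choose one mass to be a root of $x^Y$ that is not a root of $x$, and choose the remaining masses generically. By (3.4), the shifted average kills each of these $B(x^Y)$ but does not kill $B(x)$. This is a contradiction, so $\nu_N(k)=d_N(k)$ when $N\ge2^k$.

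For smaller $N$, add a parameter $a_{N+1}$ and write $k-j$ of the roots as $a_{N+1}+x_i'$. The equations are holomorphic in $1/a_{N+1}$ near zero, where they split into the systems of ranks $N$ and $1$. The implicit function theorem gives
$$
\nu_{N+1}(k)\ge\sum_{j=0}^k\nu_N(j)\,\nu_1(k-j).
$$
The numbers $d_N(k)$ satisfy this relation with equality. An excess $\nu_N(k)>d_N(k)$ would thus persist in all higher ranks, which we have just excluded. This proves (a), and (c) follows from Lemma 2.

The sum over all regular solutions is a rational function of the parameters. By the implicit function theorem, it is holomorphic near every point with $d_N(k)$ regular solutions. We have proved (2.6) on a Zariski dense set, so (b) follows. This completes the proof of Theorem 1.

**A consistency check.** The substitution $(x,a,\mu^\pm,z)\mapsto(-x,\epsilon-a,-\mu^\pm,1/z)$ preserves (2.3) and the summand of (2.6). Letting $z\to\infty$ therefore gives
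$$
Z_{\rm inst}(q;\epsilon-a,-\mu^\pm)=(1-q)^{-\frac\epsilon\beta(v_++v_-+N\epsilon)}\,Z_{\rm inst}(q;a,\mu^\pm).
$$
This is the known wall-crossing formula between stable and co-stable ADHM data [26].

## 5 Conclusion and future directions

We have extended the direct proof of the four-point $A_n$ AGT correspondence from the generalized Jack basis to the ILW eigenbasis at generic twist. The twist enters the Selberg integral only through the shift $s_m$, which does not depend on the rank, the masses or the Coulomb parameters.

Several questions remain. At resonant parameters, Theorem 1(b) assumes that the number of regular solutions is maximal, and we have not determined exactly where this holds. At $z=1$, (4.4) gives $\hat\partial_mB=0$ on shell, so $B$ depends only on the differences $p^c-p^d$. This is the limit in which the local integrals of motion of the $W_N$ algebra appear [18, 21]. Theorem 2 still evaluates the averages there, but we have not proved completeness at $z=1$. Linear quivers and the five-dimensional theory are also left open.

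## Appendix A. Notations and conventions

For a partition $\lambda$ and any box $(i,j)$, put ${\rm arm}_\lambda=\lambda_i-j$ and ${\rm leg}_\lambda=\lambda'_j-i$. Define
$$
\mathsf N_{\lambda,\nu}(w)=\prod_{\square\in\lambda}\big(w-{\rm arm}_\nu-\beta({\rm leg}_\lambda+1)\big)\prod_{\square\in\nu}\big(w+{\rm arm}_\lambda+1+\beta\,{\rm leg}_\nu\big).
$$
Base the contents of $\lambda$ at $a$ and those of $\nu$ at $a'$. The formula for the tangent character at a fixed point [27, Theorem 2.11 and its proof] is equivalent to
$$
\mathsf N_{\lambda,\nu}(a-a')=\prod_{b\in\lambda}(\chi_b-a'+\epsilon)\prod_{b'\in\nu}(a-\chi_{b'})\prod_{b\in\lambda,\,b'\in\nu}\zeta(\chi_b-\chi_{b'}).\tag{A.1}
$$
For $\lambda=\nu$ and $a=a'$, it holds with the vanishing linear factors omitted.

Let $P_\lambda$ be the monic Jack polynomial with parameter $1/\beta$, and put
$$
j_\lambda=\prod_{\square\in\lambda}\big({\rm arm}_\lambda+\beta({\rm leg}_\lambda+1)\big)\,P_\lambda .
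$$
The dual Pieri rule [28], in the form given by Kerov [29], is
$$
\frac1\beta\frac{\partial j_\lambda}{\partial p_1}=\sum_{b\ {\rm removable}}\frac{\chi_b-a+\epsilon}{\epsilon}\prod_{b'\in\lambda\setminus b}\zeta(\chi_b-\chi_{b'})\ j_{\lambda\setminus b}.\tag{A.2}
$$

With $\partial^c_m=\partial/\partial p_m^c$, set
$$
H=\sum_cH_c+\epsilon\sum_{c<d}\sum_m m^2p^c_m\partial^d_m,\tag{A.3}
$$
$$
H_c=\frac12\sum_{l,m}\Big(lm\,p^c_{l+m}\partial^c_l\partial^c_m+\beta(l+m)p^c_lp^c_m\partial^c_{l+m}\Big)+\sum_m m\Big(a_c+\frac{\epsilon(m-1)}2\Big)p^c_m\partial^c_m.
$$
The operator $H_c$ acts on $j_\lambda(p^c)$ with eigenvalue $\sum_{b\in\lambda}\chi_b$.

Following [16], $J_Y$ is the unique eigenfunction of $H$ with eigenvalue $\sum_{b\in Y}\chi_b$ of the form
$$
J_Y=\prod_{c<d}(-1)^{|Y^d|}\mathsf N_{Y^c,Y^d}(a_c-a_d)\prod_cj_{Y^c}(p^c)+\text{higher terms}.\tag{A.4}
$$
A monomial is *higher* if its total degree in $p^1,\dots,p^c$ is at least $|Y^1|+\dots+|Y^c|$ for every $c$, with strict inequality for some $c$.

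## Appendix B. Proof of Lemmas

### Proof of Lemma 1

We have $\zeta(w-\epsilon)=\zeta(-w)$ and
$$
\prod_{j=1}^k\zeta(w-x_j)=1-\beta kw^{-2}+O(w^{-3}).
$$
Sum the residues at $w=x_i$ and $w=x_i-\epsilon$, first of this product and then of $w$ times it. The results are
$$
[\mathbf 1_1,\mathbf 1_{k-1}]=0,\qquad [\xi,\mathbf 1_{k-1}]=\epsilon\,(k\mathbf 1_k-\mathbf 1_{k-1}*\mathbf 1_1).\tag{B.1}
$$
Hence $\mathbf 1_k\in S$.

Suppose that $\mathbf 1_1,\dots,\mathbf 1_m$ commute with every $\mathbf 1_l$. Applying ${\rm ad}\,\xi$ to $[\mathbf 1_m,\mathbf 1_l]=0$ and using (B.1) gives $[\mathbf 1_{m+1},\mathbf 1_l]=0$. So the $\mathbf 1_k$ generate a commutative algebra $\mathcal A$, and ${\rm ad}\,\xi$ is a derivation of it.

For $E(w)=\sum_k w^k\mathbf 1_k$, (B.1) gives $[\xi,\log E(w)]=\epsilon(\partial_w\log E(w)-h_1)$. Comparing coefficients finishes the proof. ∎

### Proof of Lemma 2

Let $e_1,e_2$ be the unit steps in a diagram, which change the content by $1$ and $-\beta$. Write $b'\ge b$ if $b'$ lies in the same diagram and is reached from $b$ by such steps. Put $w_b=\#\{b'\ge b\}$, and $w_b=0$ outside $Y$. Then $w_b$ strictly decreases along steps inside $Y$, and
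$$
w_b-w_{b+e_1}-w_{b+e_2}+w_{b+e_1+e_2}=1\qquad(b\in Y).
$$

*The solution.* Set $x_b=\chi_b+\delta_b$ with $\delta_b=z^{w_b}c_b$ and $c_b\ne0$. At $z=0$, a linear factor in (2.3) or in the products of (2.4) vanishes in only two situations:

- it is $x_b-a_c$, where $b$ is the box $(1,1)$ of $Y^c$;
- it joins $b$ to $b'=b+e_1$, $b+e_2$ or $b+e_1+e_2$.

In the second situation it equals $\pm\delta_{b'}(1+O(z))$. The diagonal factor always has the opposite exponent to the two edge factors. The factors joining $b$ to its predecessors, together with $A(x_b)$, thus give exactly one net power of $\delta_b$. It follows that
$$
\frac{\Phi_b}{z}=U_b(z,c)\,\frac{c_b\,c_{b+e_1+e_2}}{c_{b+e_1}c_{b+e_2}},
$$
with $c=1$ outside $Y$. Here $U_b$ is holomorphic at $z=0$, and $U_b(0,c)$ is a nonzero constant.

At $z=0$ the system $\Phi_b/z=1$ is unitriangular in the $\log c_b$. The implicit function theorem gives $x^Y(z)$, together with
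$$
\det(\partial\log\Phi_b/\partial x_{b'})\sim\prod_b\delta_b^{-1}.
$$

*The weight.* Multiply (A.1) over all pairs of colors. The terms with $b=b'$ give $(-\beta/\epsilon)^k$. The other terms give the value at $z=0$ of
$$
(-1)^{Nk}\prod_bA(x_b)A_+(x_b)\prod_{b\ne b'}\zeta(x_b-x_{b'}),
$$
with the vanishing factors omitted. Written with the signs of (A.1), the omitted factors are asymptotic to $\prod_b(-\delta_b)$ along $x^Y(z)$. Hence $\mathcal G(x^Y(z))\to\mathcal G_Y$.

*The limit.* The product $g_1*\dots*g_k$ is a sum over all orderings of the boxes. Call a pair $b<b'$ *inverted* if $b$ comes first. An inverted edge contributes a zero of order $w_{b'}$, and an inverted diagonal $(b,b+e_1+e_2)$ contributes a pole of order $w_{b+e_1+e_2}$. There are no other zeros or poles among the $\zeta$ factors.

For each inverted diagonal, at least one edge of the path $b\to b+e_1\to b+e_1+e_2$ is inverted. Its order is at least that of the pole, and strictly greater if it is the first edge. These paths are edge-disjoint for different diagonals, so every term is bounded.

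If a term does not tend to zero, every inverted edge must be the second edge of such a path, and so has direction $e_2$. Using the paths through $b+e_2$ instead shows that every inverted edge has direction $e_1$. Hence no edge is inverted, and (4.1) follows. ∎

### Proof of Lemma 3

For a product of elements of $S_1$, the function $f$ is a sum over orderings. When $x_i$ precedes $x_j$, the term contains the factor
$$
\frac{(x_i-x_j+1)(x_i-x_j-\beta)(x_j-x_i+\epsilon)}{x_i-x_j}.\tag{B.2}
$$
The simple poles cancel by symmetry, so $f$ is a polynomial.

The factor (B.2) vanishes when $x_j-x_i\in\{1,-\beta,-\epsilon\}$, and these three steps sum to zero. Hence $f$ vanishes when three variables equal $(y,y+1,y+\epsilon)$ or $(y,y-\beta,y+\epsilon)$. We call these the wheel conditions.

For a partition $\lambda$ of $k$, let $\varphi_\lambda f$ be the specialization of the variables to strings
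$$
y_r,\ y_r+\epsilon,\ \dots,\ y_r+(\lambda_r-1)\epsilon .
$$
Filter $\mathcal N_k$ by the subspaces on which $\varphi_\nu f=0$ for all $\nu$ lexicographically greater than $\lambda$. The graded piece indexed by $\lambda$ embeds by $\varphi_\lambda$, and $\varphi_{(1^k)}$ is the identity.

Take $f$ in the subspace indexed by $\lambda$, and specialize the strings one at a time. After string $r$ has been specialized, the polynomial vanishes when any remaining variable equals:

- $y_r+i\epsilon+1$ or $y_r+i\epsilon-\beta$ with $0\le i\le\lambda_r-2$, by the wheel conditions;
- $y_r-\epsilon$ or $y_r+\lambda_r\epsilon$, because the longer string produces a greater partition.

By condition 1, it is also divisible by $\prod_{i=1}^{\lambda_r-1}A(y_r+i\epsilon)$.

The linear factors obtained at this stage are distinct. They are coprime to the earlier ones, each of which involves some $y_{r'}$ with $r'<r$. So $\varphi_\lambda f$ is divisible by the product of all these factors, counted with multiplicity. This product has degree $N(\lambda_r-1)+2\lambda_r(k-\lambda_r)$ in $y_r$.

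The product is symmetric under the exchange of two strings of equal length $l$. Indeed, its zeros in the difference $y_{r'}-y_r$ are $\pm\epsilon,\dots,\pm l\epsilon$, together with $(i-j)\epsilon+1$ and $(i-j)\epsilon-\beta$ for $0\le i\le l-2$ and $0\le j\le l-1$. This multiset is invariant under change of sign.

By condition 2, $\varphi_\lambda f$ has degree at most $N\lambda_r-1+2\lambda_r(k-\lambda_r)$ in $y_r$. The quotient therefore has degree at most $N-1$ in each $y_r$, and is symmetric in strings of equal length. If $m_l$ is the multiplicity of $l$ in $\lambda$, we obtain
$$
\dim\mathcal N_k\le\sum_{|\lambda|=k}\prod_l\binom{m_l+N-1}{m_l}=d_N(k).\qquad∎
$$

### Proof of Lemma 4

*Condition 1.* Put $(x_1,x_2)=(a_c-\epsilon,a_c)$. In (3.2), the weights $A_d$ with $d<c$ vanish at $x_1$, and those with $d\ge c$ vanish at $x_2$. In any surviving term $x_2$ precedes $x_1$, and then (B.2) vanishes.

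In $E[M]*E[A]^{-1}$, the variable $x_2$ must belong to the first factor. If $x_1$ belongs to the second, (B.2) vanishes. If both belong to the first, that factor has no pole to cancel the zero of $x_1-x_2+\epsilon$.

*Condition 2.* Elements of $\mathcal A$ are translation invariant, and $\zeta(w\pm t)=1+O(t^{-2})$. So for $F\in\mathcal A$,
$$
F(x_I+t,x_J)=(\Delta F)(x_I;x_J)+O(t^{-2}),
$$
where $\Delta$ is the algebra map with $\Delta E=E\otimes E$. In particular, the $h_m$ are primitive and $G(p)$ is group-like.

We also have $A_c(w+t)/A(w+t)=1+(N-c)\epsilon/t+O(t^{-2})$. Put $p^0=p^{N+1}=0$. Up to $O(t^{-2})$, the ratio $B(x_I+t,x_J)/\prod_{i\in I}A(x_i+t)$ is therefore $B(x_J)$ times the value at $x_I$ of
$$
\exp\Big(\frac\beta\epsilon\sum_m\frac{h_m}{m}\sum_{c=0}^N(p_m^{c+1}-p^c_m)\Big(1+\frac{m(N-c)\epsilon}{t}\Big)\Big)=\exp\Big(\frac\beta t\sum_m\pi_mh_m\Big).
$$
Thus, for $|I|=m\ge1$,
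$$
B(x_I+t,x_J)=\beta\,t^{Nm-1}\,\pi_m\,h_m(x_I)\,B(x_J)+O(t^{Nm-2}).\tag{B.3}
$$
For $E[M]*E[A]^{-1}$, the coefficient of $t^{Nm}$ contains the factor $(E*E^{-1})(x_I)=0$. Condition 2 holds in both cases.

*The values $B_Y$ in rank one.* Write $B=B^{(1)}*\dots*B^{(N)}$ with $B^{(c)}=G(p^c)[A_{c-1}]*G(-p^c)[A_c]$. Then
$$
\frac m\beta\,\partial^c_mB^{(c)}=\frac1\epsilon\Big(h_m[A_{c-1}]*B^{(c)}-B^{(c)}*h_m[A_c]\Big).\tag{B.4}
$$

Let $N=1$ and $p_m^\perp=\frac m\beta\partial_m$. Let $T_1$ be the matrix on the right of (A.2), and let $T'$ be the same matrix with an extra factor $\chi_b$. Define $T_{m+1}=[T',T_m]/m$.

By (4.1), $T_1$ and $T'$ describe left multiplication by $\epsilon^{-1}\mathbf 1_1[A_+]$ and $\epsilon^{-1}\xi[A_+]$ on the vector $(F_\lambda)_\lambda$. By Lemma 1, $T_m$ describes left multiplication by $\epsilon^{-1}h_m[A_+]$. So (B.4) and (4.2) give
$$
p_m^\perp B_\lambda=\sum_\nu(T_m)_{\lambda\nu}B_\nu .
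$$

The $j_\lambda$ satisfy the same equations. For $m=1$ this is (A.2). The operator
$$
\mathcal L=[p_1^\perp,H]=a\,p_1^\perp+\sum_m(m+1)p_m\partial_{m+1}
$$
acts on them by $T'$, and $[p_m^\perp,\mathcal L]=m\,p^\perp_{m+1}$ gives the remaining cases. Induction on $|\lambda|$ now shows that $B_\lambda=j_\lambda$.

*The values $B_Y$ in general.* The factor $B^{(c)}$ is the rank one series for $a_c$, weighted by $\prod_{d<c}(w-a_d)\prod_{d>c}(w-a_d+\epsilon)$. In (4.1), the box $(1,1)$ of $Y^d$ comes last among the boxes of $Y^d$, and it cannot be assigned to $B^{(c)}$ with $c>d$. Hence all boxes of $Y^d$ are assigned to factors with $c\le d$.

Assigning $Y^c$ to $B^{(c)}$ for every $c$ gives the leading term of (A.4), by (A.1). All other assignments give higher terms. So $B_Y$ has the form (A.4), and the $B_Y$ are linearly independent.

The map $F\mapsto(F_Y)_Y$ therefore sends $\mathcal N_k$ onto a space of dimension $d_N(k)$. By Lemma 3 it is injective. ∎

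### Proof of Lemma 5

First let $N=1$, and let $F$ be the difference of the two sides of (4.3). Its coefficients satisfy condition 1 by the argument used for $B$.

For $|I|=m$, (B.3) shows that $(\sum_ix_i)B$ has leading term $\beta m\,t^mp_mh_m(x_I)B(x_J)$. Since $h_l$ is primitive,
$$
(B*h_l[A])(x_I+t,x_J)=\delta_{lm}\,t^mh_m(x_I)B(x_J)+O(t^{m-1}).
$$
The terms of order $t^m$ in $F$ cancel, so condition 2 holds. By (4.2),
$$
F_\lambda=\Big(\sum_b\chi_b-H\Big)j_\lambda=0.
$$
Lemma 4 gives $F=0$.

For general $N$, multiplication by $\sum_i x_i$ is a derivation of $S$. By the rank one case, it sends $B^{(c)}$ to
$$
H_cB^{(c)}+\beta\sum_mm\,p^c_m\,B^{(c)}*h_m[A_c].
$$
Move $h_m[A_c]$ to the right through $B^{(c+1)},\dots,B^{(N)}$, using (B.4). Passing $B^{(d)}$ produces the term $\epsilon m^2p_m^c\partial_m^dB$. These are exactly the off-diagonal terms of (A.3), and (4.3) follows.

Evaluating (4.3) at $Y$ gives $HB_Y=(\sum_b\chi_b)B_Y$. Since $B_Y$ has the form (A.4), it equals $J_Y$. ∎

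### Proof of Lemma 6

Fix $z$ and put $x^*=x(z)$. In this proof, $\partial_j=\partial/\partial x_j$ and $\partial_I=\sum_{i\in I}\partial_i$. Near $x^*$ define
$$
y_i=\log(\Phi_i/z),\qquad y_I=\sum_{i\in I}y_i,\qquad \Gamma_{ij}=\partial_jy_i,\qquad \psi(x)=\ell(B(x)).
$$
The matrix $\Gamma$ is symmetric by (2.3). The velocity $\dot x=z\,dx/dz$ satisfies $\sum_j\Gamma_{ij}\dot x_j=1$.

Applying $\ell$ to (4.6) gives
$$
\sum_i(x_i-x_i^*)\,\psi(x)=\sum_{I\ne\emptyset}(e^{y_I}-1)\,g_I(x),\tag{B.5}
$$
where, with $m=|I|$,
$$
g_I=\frac{\beta m z^m}{1-z^m}\,L_I\,h_m(x_I)\,\ell\big(\pi_mB(x_J)\big).
$$
Since $h_m$ is translation invariant, $\partial_Ig_I=g_I\,\partial_I\log L_I$.

One derivative of (B.5) at $x^*$ gives $\psi=\sum_i\Gamma_{ij}\sum_{I\ni i}g_I$ for every $j$. Hence
$$
\sum_{I\ni i}g_I=\dot x_i\,\psi.\tag{B.6}
$$
Two derivatives give
$$
\partial_j\psi+\partial_l\psi=\sum_I\Big[(\partial_j\partial_ly_I+\partial_jy_I\,\partial_ly_I)\,g_I+\partial_jy_I\,\partial_lg_I+\partial_ly_I\,\partial_jg_I\Big].
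$$
Contract this with $(\Gamma^{-1})_{jl}$, using $\partial_j\partial_ly_i=\partial_i\Gamma_{jl}$ and $\partial_Iy_I=\partial_I\log(R_I/L_I)$. The result is
$$
2\sum_j\dot x_j\,\partial_j\psi=\sum_Ig_I\,\partial_I\log\big(L_IR_I\det\Gamma\big)=\sum_Ig_I\,\partial_I\log\mathcal G .
$$
The last step holds because the other factors of $\mathcal G$ depend only on $x_J$ or on differences within $I$. By (B.6), the right side equals $\psi\sum_i\dot x_i\,\partial_i\log\mathcal G$, which is the claim. ∎
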